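\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[Finiteness conditions for crystalline cohomology]
{Finiteness conditions for crystalline and derived de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\AQ}{\mathrm{AQ}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
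\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We prove that a homomorphism of finite type between Noetherian rings
of characteristic $p$ has bounded derived de Rham cohomology only if
it is a local complete intersection. These are therefore the only
such maps for which derived de Rham and crystalline cohomology agree.
We then answer two questions of Bhatt. The crystalline cohomology of
a singular affine scheme is never finitely generated over its
Frobenius twist. There do exist singular projective varieties with
finite dimensional crystalline cohomology, over every perfect field
of characteristic $p$, but none of their singular points can be
isolated.
\end{abstract}

\maketitle

\section*{Introduction}
Serre's theorem on the homotopy groups of finite complexes,
\cite{Serre}, has a counterpart in commutative algebra, namely the
two conjectures of Quillen on the cotangent complex $L_{S/R}$,
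\cite{Quillen}. Avramov proved one of them in \cite{Avramov}: if
both the map $R\to S$ and $L_{S/R}$ have finite flat dimension, then
the map is a local complete intersection (l.c.i.). Briggs and Iyengar
showed later that the vanishing of a single Andr\'e-Quillen functor
is enough, \cite{BI}. The other conjecture drops the assumption on
the map and predicts that $L_{S/R}$ has flat dimension at most two.
Turner approached it through the nilpotence of homotopy operations,
\cite{Turner}, and Sch\"urg has recently established it in positive
characteristic, \cite{Schurg}.

We study here finiteness statements of the same kind for two theories
in characteristic $p$: crystalline cohomology and Illusie's derived
de Rham complex $\dR_{S/R}$, \cite{Illusie}. Bhatt proved in
\cite{Bhatt1} that they agree for l.c.i.\ maps. He also observed that
$\dR_{S/k}$ has cohomology in arbitrarily negative degrees for certain
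rings which are not l.c.i.\ and which lift modulo $p^2$ together with
their Frobenius. The lift serves to split the conjugate filtration.
In its absence the graded pieces of this filtration could cancel each
other, and this left open whether the comparison theorem holds for any
map which is not l.c.i. It does not.

\medskip

\noindent{\bf Theorem \ref{t:main}} {\it A homomorphism of finite
type $R\to S$ of Noetherian $\F_p$-algebras is l.c.i.\ if and only if
$\dR_{S/R}\to R\Gamma_\crys(S/R)$ is a quasi-isomorphism, if and only
if $H^n(\dR_{S/R})=0$ for $n\ll0$.}

\medskip

The proof also bounds the number of consecutive negative degrees in
which the cohomology can vanish. It follows the strategy by which
Cl\'ement and Scherer, building on Browder's infinite implications
\cite{Browder}, found torsion of arbitrarily high order in Postnikov
pieces, \cite{CS}. They look for a \emph{transverse} element, all of
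whose iterated squares can be read in an Eilenberg-Mac\,Lane fibre,
and they choose it in a degree where its transgression has to vanish.
We replace squares by divided $p$-th powers and construct a suitable
fibre for any divided power envelope. In \cite{CS} the transgression
vanishes because of a gap in the primitive elements. Here the reason
is nilpotence, as in the work on Quillen's conjecture cited above.

The same fibre detects singularities in ordinary crystalline
cohomology. Let $k$ be a perfect field of characteristic $p$.
Berthelot and Ogus found unexpected torsion in the cohomology of fat
points, \cite{BO2}. Bhatt showed in \cite{Bhatt2} that a proper
l.c.i.\ variety has infinitely generated crystalline cohomology as
soon as it has an isolated toric singularity or a conical singularity
of low degree. He asked there whether a singular $k$-algebra of finite
type can have crystalline cohomology finitely generated over its
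Frobenius twist, and whether a singular proper variety can have finite
dimensional crystalline cohomology. We know of no earlier answer to
either question. The first has a negative answer.

\medskip

\noindent{\bf Theorem \ref{t:local}} {\it A $k$-algebra $S$ of finite
type is smooth if and only if $H^*_\crys(S/k)$ is a finitely generated
$S^{(1)}$-module. If a $k$-scheme $X$ of finite type has an isolated
singular point, of embedding dimension $e$, then $H^e_\crys(X/k)$ is
infinite dimensional.}

\medskip

The second question has a positive answer, already in the smallest
dimensions which the preceding theorem allows.

\medskip

\noindent{\bf Theorem \ref{t:proper}} {\it For any $n\geq2$ there is
a singular, projective, geometrically integral l.c.i.\ variety $X$ of
dimension $n$ over $k$, normal if $n\geq3$, such that $H^*_\crys(X/k)$
is finite dimensional and $H^*_\crys(X/W(k))$ is free of finite rank.}

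\section{Reduction to divided power envelopes}
\label{section reduction}

The aim of this section is to replace the derived de Rham complex by
an explicit simplicial ring. We first fix notation and state the
results we quote.

\begin{notation}
\label{notation}
Rings are commutative. We write $\Gamma_A(M)$ for the free divided
power algebra on an $A$-module $M$, $\gamma_m$ for divided powers, and
$A\langle Y\rangle$ for $\Gamma_A$ of the free module on a set $Y$.
The divided power envelope of an ideal $J$ in an $\F_p$-algebra $A$ is
$D_A(J)$. A simplicial module is identified with its chain complex, so
that $\pi_n=H^{-n}$. The complex $\dR_{S/R}$ is the direct sum
totalization of $\Omega^*_{Q/R}$, where $Q$ is a free simplicial
resolution of $S$ over $R$. Andr\'e-Quillen homology is denoted by
$\AQ_*$. We use the following facts about $\F_p$-algebras.
\begin{itemize}
\item[(a)] There is a natural map $\dR_{S/R}\to R\Gamma_\crys(S/R)$,
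which is a quasi-isomorphism if $R\to S$ is l.c.i. In particular
$\dR_{(A/J)/A}\simeq D_A(J)$ if $J$ is generated by a regular
sequence, \cite[Theorem~3.27, Corollary~3.40]{Bhatt1}.
\item[(b)] The functor $\dR$ extends to maps of simplicial rings. It
is invariant under weak equivalences of source and target, and it
commutes with geometric realizations of maps, \cite{Bhatt1},
\cite[Section~4]{Mao}.
\item[(c)] The envelope $D_A(J)$ is the quotient of $\Gamma_A(J)$ by
the ideal generated by the elements $f-\gamma_1(f)$, $f\in J$,
\cite[proof of Theorem~3.19]{BO1}.
\item[(d)] If $P$ is Noetherian and $\n\supset I$ is a maximal ideal,
then $I_\n$ is generated by a regular sequence if and only if
$\AQ_2((P/I)\,|\,P;P/\n)=0$, \cite[6.25]{Andre}.
\end{itemize}
\end{notation}

The first lemma allows us to work with surjective maps only.

\begin{lemma}
\label{lemma base}
Let $P=R[x_1,\dots,x_m]$ and let $S$ be a $P$-algebra. If
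$H^n(\dR_{S/R})=0$ for some $n$, then $H^n(\dR_{S/P})=0$.
\end{lemma}

\begin{proof}
Let $Q$ be a free simplicial resolution of $S$ over $P$. It is also
one over $R$. Consider the simplicial differential graded algebra
$$
T=\Omega^*_{Q/R}\otimes_R R\langle\xi_1,\dots,\xi_m\rangle,
\qquad d\gamma_a(\xi_j)=\gamma_{a-1}(\xi_j)\,dx_j,
$$
where the $\xi_j$ have degree zero. Killing the $dx_j$ and the
$\gamma_a(\xi_j)$ for $a\geq1$ defines a map $T\to\Omega^*_{Q/P}$.
Write $Q_i=P[Y]$ and set $x'_j=x_j-\xi_j$. Then $dx'_j=0$, and $T_i$
is the tensor product over $R$ of $\Omega^*_{R[x'][Y]/R[x']}$ with the
divided power de Rham complex of $R\langle\xi\rangle$. The latter is
homotopy equivalent to $R$. Our map is thus a quasi-isomorphism in each
simplicial degree, and $T$ computes $\dR_{S/P}$.

The degree in $\xi$ defines an increasing and exhaustive filtration of
$T$, whose graded pieces are finite sums of unshifted copies of
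$\dR_{S/R}$. Hence $H^n$ vanishes on each stage of the filtration, and
on their union.
\end{proof}

\begin{proposition}
\label{prop model}
Let $P$ be a Noetherian $\F_p$-algebra, $S=P/I$, and $k=P/\n$ for a
maximal ideal $\n\supset I$. There exist a simplicial $P$-algebra $A$,
a simplicial ideal $J$, and a map of simplicial $P$-algebras
$A/J\to k$ with the following properties.
\begin{itemize}
\item[(1)] The simplicial ring $D=D_A(J)$ is degreewise free over $P$,
and $D\simeq\dR_{S/P}$ in the derived category of $P$.
\item[(2)] The simplicial vector space $N=J\otimes_Ak$ satisfies
$\pi_1N\cong\AQ_2(S\,|\,P;k)$.
\item[(3)] The kernel of $A_0\to k$ is $\n A_0+J_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a free simplicial resolution $Q$ of $S$ over $P$ with $Q_0=P$
and finitely many variables in each degree. Let $A$ be its
d\'ecalage, \cite{Illusie}: $A_i=Q_{i+1}$, with the last face and the
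last degeneracy omitted. The omitted degeneracies provide a simplicial
contraction of $A$ onto $Q_0=P$. The omitted faces define a simplicial
map $A\to Q$. Let $J$ be its kernel, and map $A/J=Q$ to $k$ through
$S$. Since $A_0/J_0=P$, we get (3).

The map $d_{i+1}:Q_{i+1}\to Q_i$ has the section $s_i$, which sends
variables to variables. Replace each of the other variables $y$ of
$Q_{i+1}$ by $y-s_id_{i+1}y$. This identifies $A_i$ with a polynomial
ring $Q_i[Y_i]$ and $J_i$ with $(Y_i)$. Therefore
$D_i=Q_i\langle Y_i\rangle$ is free over $P$, and
$D_i\simeq\dR_{Q_i/A_i}$ naturally by (a). The map $A\to Q$ is weakly
equivalent to $P\to S$, so (1) follows from (b).

Finally, let $V=\Omega^1_{Q/P}\otimes_Qk$. The conormal sequences give
exact sequences $0\to N_i\to V_{i+1}\to V_i\to0$. The middle terms
form the d\'ecalage of $V$, which contracts onto $V_0=0$. Hence
$\pi_1N\cong\pi_2V=\AQ_2(S\,|\,P;k)$.
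\end{proof}

\section{A detection principle}
\label{section detection}

We attach now to any divided power envelope a fibre, in which the
iterated divided $p$-th powers of the generators remain visible. Let
$A$ be an $\F_p$-algebra, $\varepsilon:A\to k$ a surjection onto a
field, and $J$ an ideal contained in $\m=\ker\varepsilon$. Set
$N=J/\m J$, and let $N^{(1)}$ be the base change of $N$ along the
Frobenius of $k$. For $f\in J$ we write $f^{(1)}$ for its image in
$N^{(1)}$, so that $(af)^{(1)}=\varepsilon(a)^pf^{(1)}$.

\begin{lemma}
\label{lemma fibre}
There is a surjective ring homomorphism
$v:D_A(J)\to\Gamma_k(N^{(1)})$, natural in $(A,J,\varepsilon)$, which
extends $\varepsilon$ and satisfies, for all $f\in J$,
$$
v(\gamma_{pm}(f))=\gamma_m(f^{(1)}),\qquad
v(\gamma_m(f))=0\ \text{ if }p\nmid m .
$$
\end{lemma}

\begin{proof}
A map of $A$-algebras $\Gamma_A(J)\to B$ amounts to a family of power
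series $e_f(t)\in1+tB[[t]]$ such that $e_{f+g}=e_fe_g$ and
$e_{af}(t)=e_f(at)$. The coefficient of $t^m$ in $e_f$ is the image of
$\gamma_m(f)$. Take $B=\Gamma_k(N^{(1)})$, an $A$-algebra via
$\varepsilon$, and $e_f(t)=\sum_m\gamma_m(f^{(1)})t^{pm}$. Both
identities hold. The resulting map kills $f$ and $\gamma_1(f)$ for
every $f\in J$, so it factors through $D_A(J)$ by (c). Surjectivity
and naturality are clear from the formulas.
\end{proof}

\begin{definition}
\label{def transverse}
An element $f\in J$ is \emph{transverse} if its class in $N$ is
non-zero, or equivalently if $v(\gamma_{p^j}(f))\neq0$ for all
$j\geq1$. When $(A,J)$ is simplicial, we call $z\in J_1$
\emph{transverse} if $d_1z=0$ and the image of $z$ in $N_1$ is a cycle
which represents a non-zero element of $\pi_1N$.
\end{definition}

The boundary $w=d_0z$ of a transverse element lies in $\m_0J_0$. Its
divided powers will play the role of transgressions, and the next
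lemma is the reason why they eventually vanish.

\begin{lemma}
\label{lemma nil}
Let $B$ be a $D_A(J)$-algebra and $w=a_1f_1+\dots+a_tf_t$, where
$f_i\in J$ and each $a_i\in A$ becomes nilpotent in $B$. Then
$\gamma_q(w)$ maps to zero in $B$ for all large $q$.
\end{lemma}

\begin{proof}
The element $\gamma_q(w)$ is the sum of the products
$\prod_ia_i^{m_i}\gamma_{m_i}(f_i)$ with $m_1+\dots+m_t=q$. If
$a_i^c=0$ in $B$ for all $i$, each product vanishes once $q>t(c-1)$.
\end{proof}

\section{Transverse elements in Eilenberg-Mac\,Lane algebras}
\label{section EML}

Before dealing with general envelopes we treat the universal example.
In this section $\Gamma$ stands for $\Gamma_{\F_p}$.

Let $U$ be the simplicial $\F_p$-vector space generated by a
$1$-simplex $z$ with $d_1z=0$, and set $w=d_0z$. Its normalized
complex is the isomorphism $\F_pz\to\F_pw$. The quotient $\overline U$
of $U$ by the constant subobject $\F_pw$ has normalized complex
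$\F_p$, in degree one. The Verschiebung $V:\Gamma(U)\to\Gamma(U)$ is
the map of simplicial rings which sends $\gamma_{pm}(u)$ to
$\gamma_m(u)$, and $\gamma_m(u)$ to zero if $p\nmid m$. It exists by
the argument of Lemma~\ref{lemma fibre}. For $q=p^j$, $j\geq1$, put
$$
B_q=\Gamma(U)/(\gamma_q(w)).
$$
As $V(\gamma_q(w))=\gamma_{q/p}(w)$ dies in $\Gamma(\overline U)$, the
Verschiebung induces a map $V_q:B_q\to\Gamma(\overline U)$.

\begin{proposition}
\label{prop universal}
For every $n\geq0$ the group $\pi_nB_q$ is non-zero, and $V_q$ is
injective on it.
\end{proposition}

\begin{proof}
The algebra $\Gamma(\F_pw)$ is the tensor product of the truncated
polynomial algebras $C_{p^i}$ of height $p$ generated by the elements
$\gamma_{p^i}(w)$, $i\geq0$. Since $U$ is simplicially contractible,
$\Gamma(U)$ is weakly equivalent to $\F_p$. It is degreewise free over
$\Gamma(\F_pw)$, hence also over $C_q$. We have
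$B_q=\Gamma(U)\otimes_{C_q}\F_p$ and
$\Gamma(\overline U)=\Gamma(U)\otimes_{\Gamma(\F_pw)}\F_p$, so that
$$
\pi_*B_q=\Tor^{C_q}_*(\F_p,\F_p),\qquad
\pi_*\Gamma(\overline U)=\Tor^{\Gamma(\F_pw)}_*(\F_p,\F_p).
$$
The first of these is one dimensional in each degree. The map $V$ is a
map of resolutions of $\F_p$ which covers the homomorphism
$C_q\cong C_{q/p}\subset\Gamma(\F_pw)$. It induces therefore the
natural map on $\Tor$. This map is injective, because $C_{q/p}$ is a
retract of $\Gamma(\F_pw)$ as an augmented algebra.
\end{proof}

\begin{remark}
\label{remark EML}
Up to regrading, $\Gamma(\F_p)$ and $\pi_*\Gamma(\overline U)$ are the
mod $p$ homology of $K(\Z,2)$ and $K(\Z,3)$, as computed by Cartan,
\cite{Cartan}. The groups $\pi_1B_q$ and $\pi_2B_q$ are spanned by the
suspension and the transpotence of $\gamma_q(w)$. This explains our
terminology, but will not be used.
\end{remark}

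\section{Transverse elements in derived de Rham cohomology}
\label{section derived}

We can now prove the main theorem. The classes of
Proposition~\ref{prop universal} need not lift to the derived de Rham
complex itself. They do lift to every infinitesimal neighbourhood of
the point under consideration, provided $q$ is large enough, and this
will be sufficient.

\begin{proposition}
\label{prop survival}
In the situation of Proposition~\ref{prop model}, assume that
$\AQ_2(S\,|\,P;k)\neq0$. Then the map
$\pi_n(D/\n^rD)\to\pi_n(D/\n D)$ is non-zero for all $r\geq1$ and
$n\geq0$.
\end{proposition}

\begin{proof}
Since $\pi_1N\neq0$, we can choose $\bar z\in N_1$ with
$d_0\bar z=d_1\bar z=0$ whose homotopy class is non-zero. Lift it to
$z'\in J_1$ and set $z=z'-s_0d_1z'$. This is a transverse element with
image $\bar z$. It defines a map $U\to J$, hence a map of simplicial
rings $\Gamma(U)\to D$.

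The element $w=d_0z$ lies in $(\n A_0+J_0)J_0$, by
Proposition~\ref{prop model}(3). All elements of $\n A_0+J_0$ are
nilpotent in $D_0/\n^rD_0$, because $f^p=p!\,\gamma_p(f)=0$ for
$f\in J_0$. By Lemma~\ref{lemma nil} there is a power $q>1$ of $p$
such that $\gamma_q(w)=0$ in $D_0/\n^rD_0$. We obtain a map
$B_q\to D/\n^rD$.

The map $U\to N$ kills $w$, so it induces
$k\otimes\overline U\to N^{(1)}$, which is injective on $\pi_1$. By
the Dold-Kan correspondence the latter map has a retraction $\rho$.
The homomorphism $v$ of Lemma~\ref{lemma fibre} is simplicial, by
naturality, and it kills $\n D$. Consider the composite
$$
B_q\longrightarrow D/\n^rD\longrightarrow D/\n D
\xrightarrow{\ v\ }\Gamma_k(N^{(1)})
\xrightarrow{\Gamma(\rho)}k\otimes\Gamma(\overline U).
$$
The formulas for $v$ show that it is $V_q$, followed by extension of
scalars. It is non-zero on $\pi_n$ by
Proposition~\ref{prop universal}.
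\end{proof}

\begin{theorem}
\label{t:main}
Let $R\to S$ be a homomorphism of finite type of Noetherian
$\F_p$-algebras. The following conditions are equivalent.
\begin{itemize}
\item[(1)] The map $R\to S$ is l.c.i.
\item[(2)] The map $\dR_{S/R}\to R\Gamma_\crys(S/R)$ is a
quasi-isomorphism.
\item[(3)] $H^n(\dR_{S/R})=0$ for $n\ll0$.
\end{itemize}
\end{theorem}

\begin{proof}
That (1) implies (2) is Bhatt's theorem, quoted in (a). Crystalline
cohomology is the cohomology of a sheaf and vanishes in negative
degrees, so (2) implies (3).

Suppose that (1) fails, and write $S=P/I$ with $P=R[x_1,\dots,x_m]$.
By (d) there is a maximal ideal $\n\supset I$, with residue field $k$,
such that $\AQ_2(S\,|\,P;k)\neq0$. Let $K$ be the Koszul complex on a
set of $e$ generators of $\n$. Its homology is killed by $\n$, hence
$R\Gamma_\n K\simeq K$. In degree zero this says that
$$
\varinjlim_r\Hom(P/\n^r,K)\longrightarrow\Hom(P,K)=k
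$$
is bijective, morphisms being taken in the derived category of $P$.
For some $r$, the projection $P/\n^r\to k$ therefore factors in this
category as $P/\n^r\to K\to k$.

Let $D$ be as in Proposition~\ref{prop model}. It is degreewise free
over $P$, so $D/\n^rD\to D/\n D$ factors through $D\otimes_PK$.
Proposition~\ref{prop survival} shows that $\pi_n(D\otimes_PK)\neq0$
for all $n\geq0$. As $K$ consists of free modules in degrees
$0,\dots,e$, one of the groups $\pi_nD,\dots,\pi_{n-e}D$ is non-zero.
Now $D\simeq\dR_{S/P}$, and Lemma~\ref{lemma base} implies that
\begin{equation}
\label{eq window}
H^{-j}(\dR_{S/R})\neq0\quad\text{for some $j$ with } n-e\leq j\leq n.
\end{equation}
This holds for every $n\geq0$, so (3) fails.
\end{proof}

The argument shows that finitely many groups decide the question.

\begin{corollary}
\label{cor degrees}
Let $S$ be an algebra on $m$ generators over a field $k$ of
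characteristic $p$. If $H^n(\dR_{S/k})$ vanishes for $m+1$ consecutive
integers $n\leq0$, then $S$ is l.c.i.
\end{corollary}

\begin{proof}
Every maximal ideal of $k[x_1,\dots,x_m]$ is generated by $m$
elements, so \eqref{eq window} applies with $e=m$ if $S$ is not l.c.i.
\end{proof}

\section{Comparison with other finiteness theorems}
\label{section compare}

Theorem~\ref{t:main} contains the examples of \cite{Bhatt1} and needs
no lift of Frobenius. Its proof does not use either of Quillen's
conjectures, and the two boundedness conditions are really different.
For the map $R=\F_p[x]/(x^2)\to\F_p$, the cotangent complex has flat
dimension two, whereas $\dR_{\F_p/R}$ is unbounded by our theorem.

There is also a consequence in mixed characteristic. Let $\mathcal O$
be a complete discrete valuation ring of characteristic zero with
perfect residue field $k$ of characteristic $p$, and let
$\mathfrak S=W(k)[[u]]$ be an associated Breuil-Kisin prism. We write
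$\Delta_{S/\mathfrak S}$ for derived prismatic cohomology,
\cite[Construction~7.6]{BS}.

\begin{corollary}
\label{cor prism}
Let $S$ be a flat, $p$-complete $\mathcal O$-algebra, topologically of
finite type. Then $H^n(\Delta_{S/\mathfrak S})=0$ for $n\ll0$ if and
only if $S\otimes_{\mathcal O}k$ is l.c.i.
\end{corollary}

\begin{proof}
Set $M=\Delta_{S/\mathfrak S}\otimes^L_{\mathfrak S}k$. Base change
along $u\mapsto0$ and the de Rham comparison, \cite[Theorem~1.8]{BS},
identify the Frobenius twist of $M$ with $\dR_{(S\otimes k)/k}$. If
$\Delta_{S/\mathfrak S}$ is cohomologically bounded below, then so is
$M$, since $k$ has finite projective dimension over $\mathfrak S$. We
conclude by Theorem~\ref{t:main}. Conversely, if $S\otimes k$ is
l.c.i., then $M$ has no cohomology in negative degrees. The same holds
for $\Delta_{S/\mathfrak S}$, which is derived $(p,u)$-complete and
thus a homotopy limit of finite extensions of copies of $M$.
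\end{proof}

\section{Cohomological finiteness conditions}
\label{section crystalline}

We turn to ordinary crystalline cohomology, where transverse elements
of degree zero detect singularities. From now on $k$ is a perfect
field of characteristic $p$. We will multiply divided powers by a
differential form of top degree, a device used for Hochschild homology
by Avramov and Vigu\'e-Poirrier, \cite{AV}. The obstruction to
detecting these classes is the $p$-curvature, \cite{Katz}.

Let $X$ be a $k$-scheme of finite type and $X^{(1)}$ its Frobenius
twist. The groups $H^*_\crys(X/k)$ are the hypercohomology of a
complex $\mathcal C$ of $\mathcal O_{X^{(1)}}$-modules. On an open set
$\Spec P/I$, with $P$ smooth, $\mathcal C$ is represented by the de
Rham complex $D_P(I)\otimes_P\Omega^*_{P/k}$,
\cite[Theorem~7.1]{BO1}. Its cohomology sheaves $\HH^b$ are
quasi-coherent and almost all zero. They are coherent on the smooth
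locus, by the Cartier isomorphism.

\begin{proposition}
\label{prop top}
Let $x$ be a singular $k$-rational point of $X$, of embedding
dimension $e$. Then the fibre $\HH^e\otimes k(x)$ is infinite
dimensional.
\end{proposition}

\begin{proof}
A neighbourhood of $x$ has the form $\Spec P/I$, where $P$ is smooth
with \'etale coordinates $x_1,\dots,x_e$ vanishing at $x$, and
$I\subset\m^2$ for the maximal ideal $\m$ of $x$. Since $x$ is
singular, $N=I/\m I$ is non-zero. In other words $I$ contains a
transverse element, and $\Gamma_k(N^{(1)})$ is infinite dimensional.

The partial derivatives $\partial_i$ extend to commuting derivations
of $D=D_P(I)$, with
$\partial_i\gamma_m(f)=\gamma_{m-1}(f)\,\partial_if$. On our
neighbourhood $\HH^e$ corresponds to the module $D/\sum_i\partial_iD$.
We claim that $\partial_i^pD\subset\m D$. Indeed $\partial_i^p$ is a
derivation which vanishes on $P$. For $f\in I$ we have
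$$
\partial_i^p\gamma_m(f)=\sum_{\pi}\gamma_{m-|\pi|}(f)
\prod_{B\in\pi}\partial_i^{|B|}f,
$$
where $\pi$ runs over the partitions of $\Z/p$ and $\gamma_j=0$ for
$j<0$. Partitions which differ by a translation contribute equal
terms, so only the two invariant ones matter. They give
$\gamma_{m-1}(f)\partial_i^pf=0$ and
$\gamma_{m-p}(f)(\partial_if)^p$. The latter lies in $\m D$ because
$f\in\m^2$, and the claim follows.

Let $v$ be the map of Lemma~\ref{lemma fibre}, which kills $\m D$, and
define
$$
\lambda=v\circ\partial_1^{p-1}\cdots\partial_e^{p-1}:
D\longrightarrow\Gamma_k(N^{(1)}).
$$
The claim shows that $\lambda$ kills each $\partial_iD$. It is linear
over $P^{(1)}$, which acts on the target by evaluation at $x$. Hence
$\lambda$ factors through $\HH^e\otimes k(x)$. Finally, by the Leibniz
rule, $\lambda(x_1^{p-1}\cdots x_e^{p-1}a)=(-1)^ev(a)$ for all
$a\in D$. Thus $\lambda$ is surjective.
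\end{proof}

\begin{theorem}
\label{t:local}
\begin{itemize}
\item[(1)] A $k$-algebra $S$ of finite type is smooth if and only if
$H^*_\crys(S/k)$ is a finitely generated $S^{(1)}$-module.
\item[(2)] If a $k$-scheme $X$ of finite type has an isolated singular
point $x$, of embedding dimension $e$, then $H^e_\crys(X/k)$ is
infinite dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
Crystalline cohomology commutes with finite extensions of $k$, so we
can assume that a given closed singular point is rational. Then (1)
follows from Proposition~\ref{prop top} and the Cartier isomorphism.

For (2) we use the spectral sequence for cohomology with support in
$x$,
$$
E_2^{a,b}=H^a_x(\HH^b)\Longrightarrow H^{a+b}_x(\mathcal C),
$$
which consists of modules over the local ring of $X^{(1)}$ at $x$. On
an affine neighbourhood of $x$ containing no other singular point,
choose coherent subsheaves $\mathcal G^b\subset\HH^b$ such that
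$\HH^b/\mathcal G^b$ is supported at $x$. The local cohomology modules
of $\mathcal G^b$ at $x$ are Artinian, and
$H^a_x(\mathcal G^b)\to H^a_x(\HH^b)$ is onto for $a\geq1$. So
$E_2^{a,b}$ is Artinian for $a\geq1$.

By Proposition~\ref{prop top}, the module $\HH^e/\mathcal G^e$ has an
infinite dimensional fibre at $x$, so it is not Artinian. The exact
sequence
$$
H^0_x(\HH^e)\longrightarrow\HH^e/\mathcal G^e\longrightarrow
H^1_x(\mathcal G^e)
$$
shows that $E_2^{0,e}$ is not Artinian either. Only finitely many
differentials leave this term, and they have Artinian targets. Hence
$E_\infty^{0,e}$ is not Artinian, and in particular it is infinite
dimensional over $k$. It is the image of the edge map
$H^e_x(\mathcal C)\to H^0_x(\HH^e)\subset H^0(X^{(1)},\HH^e)$, and this
map factors through $H^e_\crys(X/k)$.
\end{proof}

\section{Gaps in the weights}
\label{section gaps}

The classes found in Proposition~\ref{prop top} exist at every
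singular point. To prevent them from contributing to global
cohomology, we use singularities with a cyclic symmetry for which they
all avoid the weight zero. We then remove the other weights by
twisting with a torsion line bundle, as in the classical construction
of bielliptic surfaces.

Write $W=W(k)$ and $W_r=W/p^r$. Let $\ell=2$ if $p$ is odd and
$\ell=3$ if $p=2$. An action of $\mu_\ell$ on a module is a grading by
$\Z/\ell$, whose degrees we call \emph{weights}. Let $Z=\PP^{n-1}_W$
and let $f$ be a form of degree $\ell d$ which is non-zero modulo $p$.
Denote by $T$ the total space of $\mathcal O_Z(d)$, with fibre
coordinate $x$ of weight one, and by $Y\subset T$ the cyclic cover
$x^\ell=f$.

\begin{lemma}
\label{lemma weight}
Work over $W_r$, and let $\mathcal A=\bigoplus_i\mathcal A_i$ be the
direct image on $Z$ of the de Rham complex of the divided power
envelope of $Y$ in $T$, decomposed by weights. Then
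$\Omega^*_Z\to\mathcal A_0$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Over a small open set $\Spec B$ of $Z$ we have $T=\Spec B[x]$. Put
$t=x^\ell-f$. Since $B[x]$ is free over $B[t]$, the envelope is
$B[x]\otimes_{B[t]}B\langle t\rangle$. As $\ell$ is invertible and
$x^{\ell-1}dx=\ell^{-1}d(x^\ell)$, the weight zero part of
$\Omega^*_{B[x]}$ is $\Omega^*_{B[x^\ell]}=\Omega^*_{B[t]}$. Therefore
$\mathcal A_0=B\langle t\rangle\otimes_{B[t]}\Omega^*_{B[t]}$, and the
divided power Poincar\'e lemma applies.
\end{proof}

At a singular point of the special fibre of $Y$, the elements used in
the proof of Proposition~\ref{prop top} can be taken to be
$x^{p-1}dx$ times forms of weight zero. Their weight is $p$, which is
indeed non-zero modulo $\ell$.

\begin{theorem}
\label{t:proper}
For any $n\geq2$ there is a singular, projective, geometrically
integral l.c.i.\ variety $X$ of dimension $n$ over $k$, normal if
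$n\geq3$, such that $H^*_\crys(X/k)$ is finite dimensional and
$H^*_\crys(X/W)$ is free of finite rank.
\end{theorem}

\begin{proof}
Let $E$ be the elliptic curve over $W$ with equation $b^2=a^3-a$ if
$p$ is odd, and $b^2+b=a^3$ if $p=2$. The point $(0,0)$ has order
$\ell$ on both fibres. It defines a line bundle $M$ with
$M^\ell\cong\mathcal O_E$, and an \'etale $\mu_\ell$-torsor
$\widetilde E=\Spec\bigoplus_{i\in\Z/\ell}M^i$ over $E$, with
geometrically connected fibres. For $i\neq0$ the bundle $M^i$ is
non-trivial of degree zero on the special fibre. Its cohomology
therefore vanishes over each $W_r$.

Let $u_0,\dots,u_{n-1}$ be the coordinates of $Z$. Take
$f=u_0^{2\ell-1}u_1$ if $n=2$, and $f=u_0\cdots u_{\ell-1}$ if
$n\geq3$. The special fibre $Y_k$ is a hypersurface in $T_k$. It is
geometrically integral because $f$ has a simple factor. It is singular
exactly where $f$ has a multiple zero, which is a non-empty locus, of
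codimension two if $n\geq3$. In that case $Y_k$ is normal. Define $X$
to be the special fibre of $(Y\times\widetilde E)/\mu_\ell$, for the
diagonal action. It is finite over $Z_k\times E_k$ and has
$Y_k\times\widetilde E_k$ as an \'etale cover, so it has all the
geometric properties we claimed.

The variety $X$ is closed in the smooth $W$-scheme
$(T\times\widetilde E)/\mu_\ell$. Its crystalline cohomology over
$W_r$ is the hypercohomology of the de Rham complex of the
corresponding envelope, \cite[Theorem~7.1]{BO1}. Envelopes commute
with flat base change, so the direct image of this complex on
$Z\times E$ is
$$
\bigoplus_{i\in\Z/\ell}\mathcal A_i\boxtimes\mathcal B_{-i},
$$
where $\mathcal B_i$ is the weight $i$ part of the direct image of
$\Omega^*_{\widetilde E}$. Both terms of $\mathcal B_i$ are isomorphic
to $M^i$. By the K\"unneth formula the summands with $i\neq0$ have no
hypercohomology. By Lemma~\ref{lemma weight} the remaining summand is
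quasi-isomorphic to
$\Omega^*_Z\boxtimes\Omega^*_E=\Omega^*_{Z\times E}$.

Thus the finite map $X\to\PP^{n-1}_k\times E_k$ induces an isomorphism
in crystalline cohomology over $W_r$ for every $r\geq1$, and hence
over $W$. The cohomology of $\PP^{n-1}_k\times E_k$ is free of rank
$4n$, both over $k$ and over $W$.
\end{proof}

\begin{remark}
\label{remark sharp}
Reduced curves and normal surfaces have isolated singularities. By
Theorem~\ref{t:local}(2), neither of the two bounds on the dimension
in Theorem~\ref{t:proper} can be lowered.
\end{remark}

\end{document}
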